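# Small particle limits and their breakdown in unstable Laplacian growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regularized Hastings–Levitov aggregation from non-circular initial clusters, in the unstable parameter range that contains diffusion-limited aggregation. The particle capacity $\mathbf c$ and the regularization parameter $\sigma$ tend to zero, with $\sigma\log(1/\mathbf c)\to\infty$. For every analytic initial cluster we prove smooth convergence, on an initial time interval, to the flow proposed by Hastings and Levitov. In the diffusion-limited case this is the Hele-Shaw flow of an expanding bubble.

We then show that smooth convergence can fail while the limiting flow is still analytic. It fails in finite time for every non-circular ellipse, although ellipses grow self-similarly for all time under Hele-Shaw flow. For nearly circular ellipses we determine the size of the cluster at breakdown up to an absolute factor. The argument also applies to the Hele-Shaw problem with surface tension. There it proves, for ellipses, the prediction of Siegel and Tanveer that small surface tension is a singular perturbation even of smooth solutions.

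**Contents.** 1 Introduction. 2 Overview of results. 3 Preliminaries. 4 Deterministic evolutions. 5 Scaling limits for conformal maps. 6 Harmonic moments. 7 Breakdown of the Hele-Shaw limit.

## 1 Introduction

In the growth models of Hastings and Levitov [HL98], a planar cluster is encoded by the Riemann map of its complement. A particle is added by composing this map with an elementary one.

Write $\Delta=\{|z|>1\}$ and $\mathbb T=\partial\Delta$. Let $\Sigma$ be the class of conformal maps $\phi$ on $\Delta$ with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. The cluster of $\phi$ is $\mathbb C\setminus\phi(\Delta)$. For $\gamma>0$, let $f_\gamma\in\Sigma$ map $\Delta$ onto $\Delta$ minus a radial slit at $1$, with $f_\gamma'(\infty)=e^\gamma$. Put $f_{\gamma,\theta}(z)=e^{i\theta}f_\gamma(e^{-i\theta}z)$.

Fix $\alpha,\eta\in\mathbb R$, positive numbers $\mathbf c$ and $\sigma$, and a *seed* $\phi_0\in\Sigma$. The aggregate Loewner evolution $\mathrm{ALE}(\alpha,\eta)$ of [STV19, NST24] is a continuous-time Markov chain $(\Phi_t)$, which we start at $\phi_0$. It jumps from $\phi$ to $\phi\circ f_{\gamma(\theta),\theta}$ at rate $\lambda(\theta)\,d\theta/2\pi$, where
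$$
\gamma(\theta)=\mathbf c\,|\phi'(e^{\sigma+i\theta})|^{-\alpha},\qquad \lambda(\theta)=\mathbf c^{-1}|\phi'(e^{\sigma+i\theta})|^{-\eta}. \tag{1.1}
$$
For $\eta=0$ the jump chain is the model $\mathrm{HL}(\alpha,\sigma)$ of Johansson Viklund, Sola and Turner [JST15]. The choice $(\alpha,\eta)=(2,0)$ is an off-lattice version of diffusion-limited aggregation (DLA).

Set $\zeta=\alpha+\eta$. Averaging the jumps leads to the Loewner–Kufarev equation
$$
\dot\phi_t(z)=z\phi_t'(z)\int_0^{2\pi}\frac{z+e^{i\theta}}{z-e^{i\theta}}\,|\phi_t'(e^{\sigma+i\theta})|^{-\zeta}\,\frac{d\theta}{2\pi}. \tag{1.2}
$$
The regularization by $\sigma$ is due to Carleson and Makarov [CM01]. Hastings and Levitov proposed the equation with $\sigma=0$ as the small particle limit of their model. For $\sigma=0$ and $\zeta=2$ it describes a bubble expanding in a Hele-Shaw cell. Throughout this paper we assume
$$\zeta>1.$$
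The limiting equation is then ill-posed: a perturbation of a disk with large wave number $k$ grows at a rate proportional to $(\zeta-1)k$.

The known derivations of (1.2) with feedback concern its circular solution. Norris and Turner [NT12] obtained the disk limit without feedback. In [JST15] the disk limit is proved for every $\alpha>0$ when $\sigma\gg(\log \mathbf c^{-1})^{-1/2}$. Norris, Silvestri and Turner [NST23, NST24] allow $\sigma$ to be a power of $\mathbf c$ in the stable range $\zeta\le1$, again starting from a disk. Non-circular limits of other kinds are known for prescribed attachment densities [JST12], and in regimes of very small $\sigma$ where the cluster grows along curves [STV19, Hi23].

We address two questions. Does unstable aggregation from a non-circular seed converge to the solution of (1.2) with $\sigma=0$? If so, does it converge for as long as that solution is smooth?

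The second question has an older counterpart in fluid mechanics. Building on [Ta93], Siegel, Tanveer and Dai [ST96, STD96] predicted that arbitrarily small surface tension can destroy a smooth unstable Hele-Shaw flow within a time of order one. Their formal asymptotics are supported by the computations of [CH00], but we know of no proof. In the stable case, the zero surface tension limit does hold for short times [Am14].

Our answers are as follows.

- For every analytic seed, the clusters converge smoothly to the conjectured limit on an initial time interval.
- For $\zeta=2$ and every non-circular elliptical seed, smooth convergence ends in finite time, however small the particles are compared with $\sigma$.
- The same breakdown occurs for Hele-Shaw flow with vanishing surface tension.

Section 2 states the results and describes the proofs, and Section 3 collects notation and estimates. Convergence is proved in Sections 4 and 5, and breakdown in Sections 6 and 7.

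## 2 Overview of results

All limits of the random model are taken in the regime
$$
\mathbf c\to0,\qquad \sigma\to0,\qquad \sigma\log(1/\mathbf c)\to\infty. \tag{2.1}
$$
The cluster boundary is rough on the scale of the particles. We therefore examine the level curve on which the growth rule (1.1) is evaluated, and write $\hat\phi(z)=e^{-\sigma}\phi(e^\sigma z)$. A seed is *analytic* if it extends univalently to a neighbourhood of $\overline\Delta$.

Our first result is given in full in Theorem 5.2, with an explicit sufficient condition on $T$.

**Theorem** (Convergence of clusters). *For every analytic seed there are $T>0$ and a classical solution $(\phi_t)_{t\le T}$ of (1.2) with $\sigma=0$ such that, for every $m$, with probability tending to one,*
$$\sup_{t\le T}\|\hat\Phi_t-\phi_t\|_{C^m(\mathbb T)}\le C_m\sigma .$$

The probabilistic part rests on the main idea of [JST15]. Since the feedback is read at distance $\sigma$ from the boundary, distortion estimates make it a Lipschitz function of the cluster. One can then compare with deterministic growth rates by Grönwall's lemma. If $\sigma$ decays slowly, the resulting loss is outweighed by the smallness of the noise.

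In [JST15] the reference rates do not depend on the angle. Here they come from a solution of the regularized equation (1.2), and we measure errors by integral means, as in [NST23]. A Cauchy–Kovalevskaya argument, uniform in $\sigma$, then removes the regularization. Caflisch and Lowengrub [CL89] combined analyticity and regularization in a related way for vortex sheets.

For the second result, take $\zeta=2$ and $0<\varepsilon<1$, and set
$$
E(z)=z+\frac\varepsilon z,\qquad R_t=\Big(1+\frac{2t}{1-\varepsilon^2}\Big)^{1/2},\qquad E_t=R_tE .
$$
We have $\operatorname{Re}(\dot E_t\,\overline{zE_t'})=1$ on $\mathbb T$, which is equivalent to (1.2) with $\sigma=0$. These are the classical self-similar elliptical bubbles; see [Ho86]. The next statement follows from Theorems 5.2 and 7.3.

**Theorem** (Breakdown for elliptical seeds). *Let $\zeta=2$ and $\phi_0=E$. There are $T<\infty$ and $d_0>0$ such that*
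$$\mathbb P\Big(\sup_{t\le T}\|\hat\Phi_t-E_t\|_{C^2(\mathbb T)}>d_0\Big)\to1 .$$
*If $\varepsilon\le10^{-4}$, then convergence holds in every $C^m(\mathbb T)$ as long as $R_t\le\frac19\varepsilon^{-1/2}$, while $T$ can be chosen with $R_T\le A\varepsilon^{-1/2}$ for an absolute constant $A$.*

The deterministic part of the proof also covers surface tension. The precise statement is Theorem 7.4.

**Theorem** (Small surface tension). *For every $0<\varepsilon<1$ there is $T<\infty$ such that no sequence of smooth Hele-Shaw flows started from $E$, with positive surface tensions tending to zero, converges to $E_t$ in $C^2(\mathbb T)$ uniformly for $t\le T$.*

We do not determine the exact time of breakdown. We also leave open whether convergence persists afterwards in a weaker sense, such as that of Carathéodory. The unregularized particle model is outside the scope of our methods.

### Reflected foci

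The following heuristic explains the scale $\varepsilon^{-1/2}$. It is not used in the proofs.

Hele-Shaw flow conserves the moments $M_n=\frac1{2\pi i}\oint\bar y\,y^{-n}dy$ of the boundary [Ri72]. For a centred ellipse they vanish when $n\ge3$. A regularization of strength $\delta$ makes them drift. For even $n$ the drift is of order $\delta x_*^{-n}$, up to powers of $n$, where
$$x_*=E(\varepsilon^{-1/2})=\varepsilon^{-1/2}+\varepsilon^{3/2}>1 .$$
The points $\pm x_*$ are the Schwarz reflections of the foci of the initial ellipse. They play the role of the "daughter singularities" of [Ta93, ST96].

On a nearly circular cluster of radius $R$, the moment $M_n$ corresponds to a ripple of relative height $M_nR^{n-2}$. Once $R$ exceeds $x_*$, these ripples cease to be small for $n$ of order $\log(1/\delta)$. Our proof derives a contradiction from a single moment of this order.

## 3 Preliminaries

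### Notation

We write $\langle f\rangle$ for the mean of $f$ over $\mathbb T$, and expand functions on $\mathbb T$ as $f=\sum_{k\in\mathbb Z}f_kz^{-k}$. The operators $D=-z\partial_z$, $|D|$ and $P_\sigma$ multiply $f_k$ by $k$, $|k|$ and $e^{-\sigma|k|}$ respectively. We set
$$\mathcal Hf=f_0+2\sum_{k\ge1}f_kz^{-k}.$$
Then (1.2) reads $\dot\phi=z\phi'\,\mathcal H\rho$, with $\rho=|\phi'(e^\sigma\cdot)|^{-\zeta}$.

For $h\ge0$ put
$$\|f\|_h=\sum_k|f_k|e^{h|k|}.$$
This is a Banach algebra norm, invariant under complex conjugation. In it, $P_\sigma$ is a contraction, $\mathcal H$ has norm at most $2$, and
$$\|(1-P_\sigma)f\|_h\le\sigma\|Df\|_h,\qquad \|Df\|_{h}\le a^{-1}\|f\|_{h+a}.$$
Let $X_h$ be the space of $f$ with $\|f\|_h<\infty$ and $f_k=0$ for $k<0$.

The normalized $L^2$ norm and inner product on $\{|z|=r\}$ are denoted by $\|\cdot\|_{2,r}$ and $(\cdot,\cdot)_r$. The Sobolev spaces on $\mathbb T$ are $H^s$. We use the standard interpolation inequalities
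$$
\|f\|_\infty\le A\|f\|_{L^2}^{3/4}\|f\|_{H^2}^{1/4},\qquad \|f'\|_\infty\le A\|f\|_\infty^{1/3}\|f\|_{H^2}^{2/3}. \tag{3.1}
$$
The letter $A$ denotes absolute constants. Constants $C$ and $c_0>0$ may depend on the fixed data of a statement, but not on the parameters that tend to zero. We always assume $\sigma\le1$.

### Estimates

**Lemma 3.1.** *If $\phi\in\Sigma$ and $|\phi'|\le M$ on $\{|z|=e^\sigma\}$, then $|\phi'|\le AM$ and $|\phi''|\le AM/\sigma$ on $\{e^{\sigma/4}\le|z|\le e^{2\sigma}\}$. Moreover, for $|z|=e^{\sigma/2}$ and $\gamma\le\sigma/A$,*
$$
|f_\gamma(z)-z|\le\frac{A\gamma}\sigma,\qquad \Big|f_\gamma(z)-z-\gamma z\frac{z+1}{z-1}\Big|\le\frac{A\gamma^2}{\sigma^3}.
$$

*Proof.* Koebe's estimate $|\phi''/\phi'|\le4/(|z|-1)$, integrated along radii, gives the first assertion.

By Loewner's equation with a constant driving point, $f_\gamma$ is the time-$\gamma$ flow of $v(z)=z(z+1)/(z-1)$. This flow increases $|z|$. On $\{e^{\sigma/2}\le|z|\le3\}$ we have $|v|\le A/\sigma$ and $|v'|\le A/\sigma^2$. Taylor's formula in $\gamma$ gives the second assertion. ∎

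**Lemma 3.2.** *Let $f$ and $p$ be holomorphic on $\Delta\cup\{\infty\}$, with $\operatorname{Re}p\ge0$. Then $\operatorname{Re}(f,zpf')_r\le0$ for all $r>1$.*

*Proof.* For $s\ge0$, the flow $\chi_s$ of $\dot z=zp(z)$ maps $\{|z|>r\}\cup\{\infty\}$ into itself and fixes $\infty$. Littlewood's subordination theorem gives $\|f\circ\chi_s\|_{2,r}\le\|f\|_{2,r}$. Differentiate the square at $s=0$. ∎

**Lemma 3.3.** *For $\sigma>0$ and any seed, (1.2) has a solution in $\Sigma$ for all $t\ge0$.*

*Proof.* On each interval $[j/N,(j+1)/N]$, freeze $\rho$ at its value at the left endpoint and solve the resulting linear Loewner equation.

Along these approximations $\phi_t'(\infty)$ increases. The distortion bound $|\phi'(z)|\ge\phi'(\infty)(1-|z|^{-2})$ therefore bounds $\rho$ independently of $N$ and $t$. On bounded time intervals, the approximations are thus locally bounded in $\Delta$ and locally equi-Lipschitz in $t$. A subsequence converges, and its limit lies in $\Sigma$ by Hurwitz's theorem. Since $\sigma>0$, the densities converge uniformly, so the limit solves (1.2). ∎

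## 4 Deterministic evolutions

In this section we remove the regularization from (1.2). In terms of $u=\log\phi'$, the equation is
$$
\dot u=G^\sigma(u):=p-pDu-Dp,\qquad p=\mathcal H\rho^\sigma(u),\qquad \rho^\sigma(u)=e^{-\zeta\operatorname{Re}P_\sigma u}. \tag{4.1}
$$

Conversely, let $u\in C^1([0,T],X_h)$, for some $h>0$, solve (4.1) with $u_0=\log\phi_0'$. Then
$$
\phi_t=\phi_0+\int_0^tze^{u_s}p_s\,ds \tag{4.2}
$$
has derivative $e^{u_t}$ and solves (1.2). Since $\operatorname{Re}p>0$, the method of characteristics shows that $\phi_t$ is $\phi_0$ composed with a Loewner flow. Hence $\phi_t\in\Sigma$. We call such solutions *classical*.

Let $(\phi_t)_{t\le T}$ be a classical solution with $\sigma=0$. Put $\rho_t=|\phi_t'|^{-\zeta}$ on $\mathbb T$ and $m_t=\langle\rho_t\rangle$. A $C^1$ function $h:[0,T]\to(0,\infty)$ is a *collar* for this solution if, for some $a>0$, we have $\sup_t\|u_t\|_{h(t)+a}<\infty$ and
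$$
-h'(t)\ge\max(1,\zeta-1)\,m_t+2(1+\zeta)\|\rho_t-m_t\|_{h(t)}+a. \tag{4.3}
$$

**Proposition 4.1.** *Suppose that $(\phi_t)_{t\le T}$ has a collar $h$. For small $\sigma>0$ there is a classical solution $\phi^\sigma$ of (1.2), with the same seed, such that for $t\le T$,*
$$\|\log(\phi^\sigma_t)'-\log\phi_t'\|_{h(t)}+\|(\phi^\sigma_t-\phi_t)/z\|_{h(t)}\le C\sigma .$$

*Proof.* Write $\|\cdot\|=\|\cdot\|_{h(t)}$ and $u=u_t$. The norms of $u$, $Du$ and $D^2u$ are bounded. Let $w$ be a polynomial in $1/z$ with $\|w\|\le1$, and put $\rho=\rho^\sigma(u+w)$. The algebra property gives
$$\|\rho-\rho_t\|\le C(\|w\|+\sigma).$$
Since $D$ is a derivation and commutes with $\mathcal H$,
$$
G^\sigma(u+w)-G^0(u)=-(\mathcal H\rho)Dw+\zeta\mathcal H[\rho\,D\operatorname{Re}P_\sigma w]+\mathcal R,
$$
where
$$
\mathcal R=(1-Du)\,\mathcal H[\rho-\rho_t]+\zeta\mathcal H[\rho\,D\operatorname{Re}P_\sigma u-\rho_t\,D\operatorname{Re}u].
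$$
In particular $\|\mathcal R\|\le C(\|w\|+\sigma)$.

If $\rho$ is replaced by the constant $m_t$, the first two terms become $m_t(\zeta P_\sigma-1)Dw$. This has norm at most $\max(1,\zeta-1)m_t\|Dw\|$. The replacement costs at most $2(1+\zeta)\|\rho-m_t\|\|Dw\|$. By (4.3),
$$
\|G^\sigma(u+w)-G^0(u)\|\le\big(-h'-a+C(\|w\|+\sigma)\big)\|Dw\|+C(\|w\|+\sigma). \tag{4.4}
$$

Let $\Pi_N$ be the projection onto the modes $0\le k\le N$. Consider the finite-dimensional equation
$$\dot w=\Pi_N[G^\sigma(u+w)-G^0(u)],\qquad w_0=0.$$
The function $y(t)=\|w_t\|_{h(t)}$ satisfies $y'\le h'\|Dw\|+\|\dot w\|$ almost everywhere. By (4.4), we have $y'\le C(y+\sigma)$ as long as $y\le1$ and $C(y+\sigma)\le a$. For small $\sigma$, it follows that $w$ exists on $[0,T]$ and $y\le C\sigma$, uniformly in $N$.

These approximations are bounded in $X_{h(T)}$, and their time derivatives are bounded in $X_{h_1}$ for every $h_1<h(T)$. A subsequence therefore converges in each $C([0,T],X_{h_1})$. Its limit $w$ obeys the same bound, and $u+w$ solves (4.1). The estimate for $\phi^\sigma-\phi$ follows from (4.2), because $h$ is decreasing. ∎

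We next exhibit collars. The local existence in part (a) below is known. See [RW93] for the Hele-Shaw problem, and the account of McEnteggart's work in [NST24] for general $\zeta$.

**Lemma 4.2.** *(a) Every analytic seed has a classical solution with $\sigma=0$ and a collar on some interval $[0,T]$ with $T>0$.*

*(b) Let $\zeta=2$, $\varepsilon\le10^{-4}$ and $R_T\le\frac19\varepsilon^{-1/2}$. Then $(E_t)_{t\le T}$ has a collar satisfying $R_te^{h(t)}>\frac19\varepsilon^{-1/2}$.*

*Proof.* (a) We have $u_0\in X_{2h_0}$ for some $h_0>0$. There is a constant $L$ such that
$$\|G^0(u_0+w)\|_h\le L(\|Dw\|_h+1)$$
whenever $h\le h_0$ and $\|w\|_h\le1$. For small $t$, the solutions of $\dot w=\Pi_NG^0(u_0+w)$, $w_0=0$, therefore satisfy $\|w_t\|_{h_0-Lt}\le Lt$.

Letting $N\to\infty$ as above gives, for a short time, a classical solution that is bounded in $X_{h_0/2}$. For $L'$ large, $h(t)=h_0/4-L't$ is a collar on a shorter interval.

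(b) On $\mathbb T$,
$$
|E'|^{-2}=\frac1{1-\varepsilon^2}\sum_{j\in\mathbb Z}\varepsilon^{|j|}z^{2j}. \tag{4.5}
$$
Hence $m_t=\dot R_t/R_t$ and $\|\rho_t-m_t\|_h=2m_tq/(1-q)$, where $q=\varepsilon e^{2h}$. Take
$$h(t)=-\log(5\sqrt\varepsilon R_t)-\tfrac12(1-R_t^{-2}).$$
Then $q\le R_t^{-2}/25$. The first two terms on the right of (4.3) sum to at most $m_t(1+R_t^{-2}/2)$, while $-h'=m_t(1+R_t^{-2})$. So both conditions for a collar hold with a small $a$.

Finally, $R_te^{h}\ge e^{-1/2}/(5\sqrt\varepsilon)>1/(9\sqrt\varepsilon)$. This also shows that $h>0$ on $[0,T]$. ∎

## 5 Scaling limits for conformal maps

We now compare the random maps with a solution of the regularized equation. No analyticity is assumed in this comparison, so it can also be used in Section 7.

**Proposition 5.1.** *Fix $T$ and $M$, and assume (2.1). For each $\sigma$, let $\phi^\sigma$ solve (1.2) in $\Sigma$ on an interval $[0,t_\sigma]\subset[0,T]$, with $M^{-1}\le|(\phi_t^\sigma)'|\le M$ on $\{|z|=e^\sigma\}$. Let $\Phi$ have the same seed. For every $m$ and all small $\mathbf c$, with probability at least $1-\mathbf c^{1/4}$,*
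$$\sup_{t\le t_\sigma}\|\hat\Phi_t-\hat\phi^\sigma_t\|_{C^m(\mathbb T)}\le\mathbf c^{1/5}.$$

*Proof.* Write $\phi=\phi^\sigma$ and $r=e^{\sigma/2}$, and set
$$F_t=(\Phi_t-\phi_t)/z,\qquad V_t=\|F_t\|_{2,r}^2 .$$
The function $F_t$ is holomorphic on $\Delta\cup\{\infty\}$. Its Laurent series gives
$$
\|\Phi_t'-\phi_t'\|_{2,e^\sigma}\le A\sigma^{-1}V_t^{1/2},\qquad \|\hat\Phi_t-\hat\phi_t\|_{C^m(\mathbb T)}\le C_m\sigma^{-m-1}V_t^{1/2}. \tag{5.1}
$$

Let $\nu$ be the first time at which $V_t>\mathbf c^{1/2}$. By (2.1) and (5.1), before $\nu$ we have $(2M)^{-1}\le|\Phi_t'|\le2M$ on $\{|z|=e^\sigma\}$. Thus $\gamma(\theta)\le C\mathbf c$ and $\lambda(\theta)\le C/\mathbf c$. In particular, there is no explosion before $\nu\wedge t_\sigma$.

By Lemma 3.1, a jump at angle $\theta$ changes $F$ on $\{|z|=r\}$ by
$$
\gamma(\theta)\,\Phi'(z)\frac{z+e^{i\theta}}{z-e^{i\theta}}+O(\mathbf c^2\sigma^{-3}).
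$$
This change has modulus at most $C\mathbf c/\sigma$. Put
$$p=\mathcal H|\phi'(e^\sigma\cdot)|^{-\zeta},\qquad \tilde p=\mathcal H|\Phi'(e^\sigma\cdot)|^{-\zeta}.$$
Since $\gamma(\theta)\lambda(\theta)=|\Phi'(e^{\sigma+i\theta})|^{-\zeta}$, the compensator of $V$ has density
$$2\operatorname{Re}(F,\Phi'\tilde p-\phi'p)_r+O(\mathbf c\sigma^{-3})$$
before $\nu$. We decompose
$$\Phi'\tilde p-\phi'p=zpF'+pF+\Phi'(\tilde p-p).$$

The first term makes a non-positive contribution, by Lemma 3.2. The second contributes at most $CV$, because $0\le\operatorname{Re}p\le M^\zeta$. For the third we use Lemma 3.1, the boundedness of $\mathcal H$ on $L^2$, and (5.1):
$$\|\Phi'(\tilde p-p)\|_{2,r}\le C\|\Phi'-\phi'\|_{2,e^\sigma}\le C\sigma^{-1}V^{1/2}.$$

Consequently, for $t\le t_\sigma$,
$$\mathbb EV_{t\wedge\nu}\le C\mathbf c\sigma^{-3}+\frac C\sigma\int_0^t\mathbb EV_{s\wedge\nu}\,ds .$$
Grönwall's lemma and (2.1) give
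$$\mathbb EV_{t_\sigma\wedge\nu}\le C\mathbf c\sigma^{-3}e^{CT/\sigma}=\mathbf c^{1-o(1)}.$$
By Markov's inequality, $\mathbb P(\nu\le t_\sigma)\le\mathbf c^{1/4}$ for small $\mathbf c$. The claim now follows from (5.1). ∎

**Theorem 5.2.** *Let $(\phi_t)_{t\le T}$ be a classical solution of (1.2) with $\sigma=0$ that has a collar, for instance one of those in Lemma 4.2. Let $\Phi$ be $\mathrm{ALE}(\alpha,\eta)$ with seed $\phi_0$, and assume (2.1). For every $m$ there is $C_m$ such that, for small $\mathbf c$,*
$$\mathbb P\Big(\sup_{t\le T}\|\hat\Phi_t-\phi_t\|_{C^m(\mathbb T)}\le C_m\sigma\Big)\ge1-\mathbf c^{1/4}.$$

*Proof.* The solutions $\phi^\sigma$ of Proposition 4.1 satisfy the hypothesis of Proposition 5.1 on $[0,T]$. Since $h(T)>0$, they also satisfy $\|\hat\phi_t^\sigma-\phi_t\|_{C^m(\mathbb T)}\le C_m\sigma$. Finally, $\mathbf c^{1/5}=o(\sigma)$ by (2.1). ∎

By the maximum principle, the theorem includes locally uniform convergence of $\Phi_t$ to $\phi_t$ in $\Delta$. It also shows that a particle attached at time $t$ and angle $\theta$ has capacity $\mathbf c|\phi_t'(e^{i\theta})|^{-\alpha}(1+O(\sigma))$.

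## 6 Harmonic moments

From now on $\zeta=2$ and $0<\varepsilon<1$.

A *smooth evolution* is a family $(\psi_t)_{t\le T}$ in $\Sigma$ whose boundary values embed $\mathbb T$ with non-vanishing derivative. We require the family to be continuous in $t$ with values in $C^4(\mathbb T)$, and continuously differentiable with values in $C^1(\mathbb T)$. Write $K_t$ for its clusters. On $\mathbb T$, set
$$J_t=\operatorname{Re}\big(\dot\psi_t\,\overline{z\psi_t'}\big),$$
which is the normal velocity multiplied by $|\psi_t'|$. Hele-Shaw flow is the equation $J=1$. We consider two perturbations of it, each with a small parameter $\delta>0$.

**Type (R).** Here $\delta=\sigma$ and $\psi_t=\hat\phi^\sigma_t$, where $\phi^\sigma$ solves (1.2) with seed $E$. Then
$$J=|\psi'|^2P_\sigma|\psi'|^{-2},\qquad \psi_0(z)=z+\varepsilon e^{-2\sigma}/z .$$

**Type (S).** Here $\delta$ is the surface tension, and $\kappa$ denotes the curvature of $\partial K_t$. Take the harmonic function outside $K_t$ that equals $\delta\kappa$ on $\partial K_t$ and is $\log|x|+O(1)$ at infinity. The normal velocity is its outward normal derivative. Regarding $\kappa$ as a function on $\mathbb T$, we have
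$$J=1-\delta|D|\kappa,\qquad \psi_0=E .$$

Let $g$ be holomorphic near the closure of the exterior of $K_t$, including $\infty$, and put
$$I_t(g)=\frac1{2\pi i}\oint_{\partial K_t}\bar y\,g(y)\,dy .$$
Differentiating and integrating by parts gives a form of Richardson's identity [Ri72]:
$$
\frac d{dt}I_t(g)=2\langle g(\psi_t)J_t\rangle=2g(\infty)+\delta\Lambda_t(g), \tag{6.1}
$$
where
$$
\Lambda_t(g)=
\begin{cases}
2\big\langle g(\psi_t)|\psi_t'|^2\,\sigma^{-1}(P_\sigma-1)|\psi_t'|^{-2}\big\rangle&\text{for type (R)},\\[2pt]
-2\big\langle g''(\psi_t)(z\psi_t')^2/|\psi_t'|\big\rangle&\text{for type (S)}.
\end{cases}\tag{6.2}
$$

The first formula is immediate from $\langle g(\psi_t)\rangle=g(\infty)$. For the second, note that $|D|(g\circ\psi)=-z\psi'g'(\psi)$. The unit tangent $\tau=iz\psi'/|\psi'|$ satisfies $\partial_\theta\tau=-\kappa z\psi'$. Hence
$$-\langle g(\psi)|D|\kappa\rangle=-\langle g'(\psi)\partial_\theta\tau\rangle=\langle g''(\psi)\,iz\psi'\tau\rangle,$$
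as claimed. The drift of the moments under surface tension has been studied before; see, for example, [LTMS10].

Let $\Lambda^*_t(g)$ be obtained from (6.2) by replacing $\psi_t$ with $E_t$, and $\sigma^{-1}(P_\sigma-1)$ with $-|D|$. Let $\mathcal E_t$ be the cluster of $E_t$, and put
$$\varrho_t=\tfrac12(1-\varepsilon)R_t,\qquad d(t)=\|\psi_t-E_t\|_{L^\infty(\mathbb T)} .$$
Thus $\mathcal E_t$ contains the disk of radius $2\varrho_t$ about the origin.

We shall study sequences of smooth evolutions of one type, on a fixed interval $[0,T]$, for which
$$
\delta\to0,\qquad \max_{t\le T}d(t)\to0,\qquad \max_{t\le T}\|\psi_t\|_{H^2}\le C. \tag{6.3}
$$
By (3.1), such a sequence satisfies
$$
\|\psi_t-E_t\|_{C^1(\mathbb T)}\le Cd(t)^{1/3}. \tag{6.4}
$$
For small $\delta$, the maps $\psi_t|_{\mathbb T}$ are therefore uniformly bi-Lipschitz. Their derivatives are uniformly Hölder continuous of order $1/2$. Below, constants may depend on $\varepsilon$, $T$ and the sequence, but not on $\delta$, $t$ or $n$.

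**Lemma 6.1.** *Assume (6.3). For small $\delta$, all $t\le T$ and all $n\ge1$,*
$$|\Lambda_t(g)|\le C\max_{\partial K_t}(|g|+|g''|), \tag{6.5}$$
$$|\Lambda_t(y^{-n})-\Lambda_t^*(y^{-n})|\le Cn^3\varrho_t^{-n}\big(d(t)^{1/3}+\delta\big). \tag{6.6}$$

*Proof.* For $z\in\mathbb T$, the segment from $\psi_t(z)$ to $E_t(z)$ lies in $\{|y|\ge\varrho_t\}$. There, $y^{-n}$ and its first three derivatives are bounded by $Cn^3\varrho_t^{-n}$. For type (S), both estimates now follow from (6.2) and (6.4).

For type (R), put
$$b_\sigma(G,q)=\langle G\,\sigma^{-1}(P_\sigma-1)q\rangle,\qquad b_0(G,q)=-\langle G\,|D|q\rangle .$$
These forms are symmetric. By Parseval's identity,
$$|b_\sigma(G,q)|\le\|G\|_{L^2}\|q\|_{H^1},\qquad |(b_\sigma-b_0)(G,q)|\le\sigma\|G\|_{L^2}\|q\|_{H^2}.$$
Take $G=g(\psi_t)|\psi_t'|^2$ and $q=|\psi_t'|^{-2}$. Since $\|q\|_{H^1}\le C$, we obtain (6.5).

Let $G^*$ and $q^*$ be the corresponding functions for $E_t$. Then
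$$
\tfrac12|\Lambda_t(g)-\Lambda^*_t(g)|\le\|G-G^*\|_{L^2}\|q\|_{H^1}+\|G^*\|_{H^1}\|q-q^*\|_{L^2}+\sigma\|G^*\|_{L^2}\|q^*\|_{H^2}.
$$
Together with (6.4), this gives (6.6). ∎

The reflected foci enter through the following computation.

**Lemma 6.2.** *For both types, all $t\geq0$ and all even $n\ge2$, the number $\Lambda_t^*(y^{-n})$ is real, and*
$$-\Lambda^*_t(y^{-n})\ge c_0R_t^{-n-1}(2x_*)^{-n}.$$

*Proof.* For type (R), formula (4.5) gives
$$
|E'|^2\,|D|\,|E'|^{-2}=\frac{2\varepsilon}{1-\varepsilon^2}\Big(\frac{z^2-\varepsilon}{1-\varepsilon z^2}+\frac{z^{-2}-\varepsilon}{1-\varepsilon z^{-2}}\Big).
$$
The right side is bounded at infinity, and its only poles in $\Delta$ are $\pm\varepsilon^{-1/2}$. After multiplication by $E(z)^{-n}/z$, each has residue $-x_*^{-n}$. Hence
$$\Lambda_t^*(y^{-n})=-4(R_tx_*)^{-n}.$$

For type (S),
$$
\Lambda_t^*(y^{-n})=-2n(n+1)R_t^{-n-1}\big\langle E^{-n-2}z^2(1-\varepsilon z^{-2})^{3/2}(1-\varepsilon z^2)^{-1/2}\big\rangle .
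$$
The function being averaged is even and is $O(|z|^{-n-1})$ at infinity. It is holomorphic in $\Delta$ away from the cuts $\pm[\varepsilon^{-1/2},\infty)$. Moving the contour onto the cuts shows that its mean is
$$
\frac2\pi\int_{\varepsilon^{-1/2}}^\infty\frac{x\,(1-\varepsilon x^{-2})^{3/2}}{E(x)^{n+2}\,(\varepsilon x^2-1)^{1/2}}\,dx .
$$
The integrand is positive. The interval on which $E(x)\le2x_*$ contributes at least $c_0(2x_*)^{-n}$. ∎

## 7 Breakdown of the Hele-Shaw limit

Both breakdown theorems come from the next proposition. Its hypothesis (7.1) is empty when $t_1=0$. A positive $t_1$ is needed only for the sharper result on nearly circular ellipses.

**Proposition 7.1.** *Let $t_1\ge0$ and $r=\varrho_{t_1}$. Choose $\beta\ge4/(1-\varepsilon)$ with $\beta r\ge2x_*$, and define $T$ by $R_T=\beta^{16}R_{t_1}$. No sequence of smooth evolutions of type (R) or (S) on $[0,T]$ satisfies (6.3) together with*
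$$
|\Lambda_t(y^{-n})|+\delta^{-1}|\Lambda_t(y^{-n})-\Lambda_t^*(y^{-n})|\le C(2r)^{-n},\qquad 0\le t<t_1,\ n\ge1. \tag{7.1}
$$

*Proof.* Suppose that such a sequence exists. Define $S$ by $R_S=2\beta R_{t_1}$, so that $\varrho_S=2\beta r$. Lemma 7.2, proved below, shows that the convergence in (6.3) must have a polynomial rate up to time $S$:
$$
\max_{t\le S}d(t)\le C\delta^{3/13}. \tag{7.2}
$$

Put $M_n(t)=I_t(y^{-n})$. For both types, $\psi_0=z+\varepsilon_0/z$ with $\varepsilon_0=\varepsilon+O(\delta)$. On $\partial K_0$,
$$\bar y=\varepsilon_0y+\frac{1-\varepsilon_0^2}{\psi_0^{-1}(y)}.$$
The last term is holomorphic outside $K_0$ and vanishes at infinity. Therefore
$$
M_2(0)=\varepsilon_0,\qquad M_n(0)=0\quad(n\ge1,\ n\ne2). \tag{7.3}
$$

Let $n\ge4$ be even. By (6.1) and (7.3),
$$
\int_0^S\Lambda_t^*(y^{-n})\,dt=\frac{M_n(T)}\delta-\int_0^S(\Lambda_t-\Lambda_t^*)(y^{-n})\,dt-\int_S^T\Lambda_t(y^{-n})\,dt .
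$$
By Lemma 6.2, the left side has modulus at least $c_0n^{-1}(\beta r)^{-n}$. We bound the three terms on the right in turn.

- Since $\partial K_T$ has bounded length and lies in $\{|y|\ge\varrho_T\}$, the first is at most $C\delta^{-1}(\beta^{16}r)^{-n}$.
- By (7.1) on $[0,t_1)$, and by (6.6) and (7.2) on $[t_1,S]$, the second is at most $Cn^3\delta^{1/13}r^{-n}$.
- By (6.5), the third is at most $Cn^2(2\beta r)^{-n}$.

Multiplying by $n(\beta r)^n$, we obtain
$$c_0\le C\big(n\delta^{-1}\beta^{-15n}+n^4\delta^{1/13}\beta^n+n^32^{-n}\big).$$
Let $n$ be the smallest even integer with $\beta^n\ge\delta^{-1/14}$. Then $n\asymp\log(1/\delta)$, and the right side is
$$O\big(n\delta^{1/14}+n^4\delta^{1/182}+n^32^{-n}\big).$$
This tends to zero, which is a contradiction. ∎

It remains to establish (7.2). The idea is that the moments at the late time $T$ constrain the shape of the cluster at earlier times.

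**Lemma 7.2.** *With $T$ and $S$ as above, every sequence satisfying (6.3) and (7.1) satisfies (7.2).*

*Proof.* For $x$ in the interior of $K_t$, define
$$Q_t(x)=\frac1{2\pi i}\oint_{\partial K_t}\frac{\bar y\,dy}{y-x}-\varepsilon x .$$
The Taylor series of $Q_t$ at the origin is $\sum_{n\ge1}M_n(t)x^{n-1}-\varepsilon x$.

Suppose that $x\in K_s$ and $\operatorname{dist}(x,\partial K_s)\ge\ell$ for all $s\in[t,T]$, where $0<\ell\le1$. Then (6.1) and (6.5) give
$$
|Q_T(x)-Q_t(x)|\le C\delta\ell^{-3}. \tag{7.4}
$$

*Step 1: the final time.* By (6.1), (7.1) and (7.3), the Taylor series gives $|Q_{t_1}|\le C\delta$ on $\{|x|\le r\}$. By (7.4), the same bound holds for $Q_T$. Also $|Q_T|\le C$ on $\{|x|\le\beta^{16}r\}$. Hadamard's three circles theorem yields
$$|Q_T|\le C\delta^{1/2}\quad\text{on }\{|x|\le\beta^8r\}.$$

Since $\beta\ge4/(1-\varepsilon)$, we have $R_{S+1}\le3\beta R_{t_1}$ and $r\ge2R_{t_1}/\beta$. Hence $S+1\le T$ and $\beta^8r\ge2R_{S+1}$. It follows that
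$$
|Q_T|\le C\delta^{1/2}\quad\text{on }\mathcal E_{S+1}. \tag{7.5}
$$

*Step 2: interior points at an earlier time.* By convexity, $\mathcal E_s=\mathcal E_t+(R_s-R_t)\mathcal E_0$ for $s\ge t$. So there is $v>0$ such that $\mathcal E_s$ contains the $2v(s-t)$-neighbourhood of $\mathcal E_t$ whenever $0\le t\le s\le T$.

Choose $t\in[0,T]$ to maximize $d(t)-v(t-S)_+$, and write $d=d(t)$. The maximum is non-negative, so $t\le S+1$ for small $\delta$. Moreover,
$$d\ge\max_{s\le S}d(s),\qquad d(s)\le d+v(s-t)\quad(t\le s\le T).$$
It suffices to bound $d$, and we may assume that $d>0$.

Let $x\in\mathcal E_t$ have distance at least $2d$ from $\partial\mathcal E_t$. For $s\in[t,T]$, its distance from $\partial\mathcal E_s$ is at least $d(s)+d$. The curves $\psi_s(\mathbb T)$ and $E_s(\mathbb T)$ thus have the same winding number about $x$. Hence $x\in K_s$ and $\operatorname{dist}(x,\partial K_s)\ge d$. By (7.4) and (7.5),
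$$
|Q_t(x)|\le b:=C(\delta^{1/2}+\delta d^{-3}). \tag{7.6}
$$

*Step 3: boundary points.* Let $x$ be any interior point of $K_t$, and let $y_0$ be a nearest boundary point. Recall that $\tau$ is the unit tangent. Integrating by parts and using $d\bar y=\bar\tau^2dy$, we get
$$Q_t''(x)=\frac1{2\pi i}\oint_{\partial K_t}\frac{\bar\tau(y)^2-\bar\tau(y_0)^2}{(y-x)^2}\,dy .$$
The numerator is $O(|y-x|^{1/2})$, and the parametrization is uniformly bi-Lipschitz. Therefore
$$|Q_t''(x)|\le C\operatorname{dist}(x,\partial K_t)^{-1/2}.$$

Now fix $y=\psi_t(z)\in\partial K_t$. Let $\mathbf n$ be the outward unit normal of $\mathcal E_t$ at $E_t(z)$, and put $x=y-4d\,\mathbf n$. For small $d$, the point $x$ lies in $\mathcal E_t$, at distance at least $3d$ from $\partial\mathcal E_t$. So (7.6) holds on the disk of radius $d$ about $x$, and $|Q_t'(x)|\le b/d$.

By (6.4), short chords of $\partial K_t$ from $y$ are almost orthogonal to $\mathbf n$. For small $\delta$ and $0<s\le4d$, the point $y-s\mathbf n$ is thus at distance at least $s/2$ from $\partial K_t$. It lies in $K_t$ because $x$ does. Taylor's formula along this segment bounds the interior boundary value:
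$$
|Q_t(y)|\le5b+C\int_0^{4d}s^{1/2}\,ds\le C(b+d^{3/2}). \tag{7.7}
$$

*Step 4: recovering the shape.* By Plemelj's formula, $\bar y$ is the difference between the interior and exterior boundary values of its Cauchy integral. The exterior integral is holomorphic and vanishes at infinity. Hence the function
$$\overline{\psi_t}-\varepsilon\psi_t-Q_t\circ\psi_t$$
on $\mathbb T$ contains only negative powers of $z$.

Write $\psi_t=Rz+\sum_{k\ge0}a_kz^{-k}$. Comparing non-negative powers and using Parseval's identity, we find
$$
|\bar a_0-\varepsilon a_0|^2+|\bar a_1-\varepsilon R|^2+\sum_{k\ge2}|a_k|^2\le\max_{\partial K_t}|Q_t|^2 .
$$
Since $\varepsilon<1$, this and (7.7) give
$$\|\psi_t-RE\|_{L^2}\le C(b+d^{3/2}).$$

The value of $R$ is fixed by the area. Taking $g=1$ in (6.1) and (6.5) gives
$$I_t(1)=(1-\varepsilon^2)R_t^2+O(\delta).$$
On the other hand, $\psi_t$ is bounded in $H^1$, so
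$$I_t(1)=\langle\overline{\psi_t}\,z\psi_t'\rangle=(1-\varepsilon^2)R^2+O(\|\psi_t-RE\|_{L^2}).$$
It follows that $\|\psi_t-E_t\|_{L^2}\le C(b+d^{3/2})$. The first inequality in (3.1) now yields
$$d^{4/3}\le C\big(\delta^{1/2}+\delta d^{-3}+d^{3/2}\big).$$
Since $d\to0$, the last term can be absorbed on the left. We conclude that $d\le C\max(\delta^{3/8},\delta^{3/13})$, which proves (7.2). ∎

We can now return to the random clusters.

**Theorem 7.3.** *Let $\Phi$ be $\mathrm{ALE}(\alpha,\eta)$ with $\alpha+\eta=2$ and seed $E$, and assume (2.1). Define $T$ by*
$$
R_T=\Big(\frac{4x_*}{1-\varepsilon}\Big)^{16}. \tag{7.8}
$$
*For every $M>0$ there is $d_0>0$ such that*
$$
\mathbb P\Big(\sup_{t\le T}\|\hat\Phi_t-E_t\|_{L^\infty(\mathbb T)}\le d_0\ \text{ and }\ \sup_{t\le T}\|\hat\Phi_t-E_t\|_{H^2}\le M\Big)\to0 .
$$
*If $\varepsilon\le10^{-4}$, the same holds with $T$ defined by $R_T=A\varepsilon^{-1/2}$, for an absolute constant $A$.*

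*Proof.* For each $\sigma$, take a solution $\phi^\sigma$ from Lemma 3.3 and put $\psi=\hat\phi^\sigma$. Apply Proposition 7.1 with $t_1=0$ and $\beta=4x_*/(1-\varepsilon)$. It gives $d_0>0$ such that, for all small $\sigma$, at least one of the inequalities
$$
\|\psi_t-E_t\|_\infty<2d_0,\qquad \|\psi_t-E_t\|_{H^2}<2M \tag{7.9}
$$
fails at some time $t\le T$. Otherwise a diagonal choice would produce a sequence satisfying (6.3).

By (3.1), we may decrease $d_0$ so that (7.9) implies $\|\psi_t'-E_t'\|_\infty\le(1-\varepsilon)/2$. Let $t_\sigma$ be the first time at which (7.9) fails. This time is deterministic, and positive for small $\sigma$.

On $[0,t_\sigma]$, the function $|\psi_t'|=|(\phi_t^\sigma)'(e^\sigma\cdot)|$ is bounded above and below, uniformly in $\sigma$. Proposition 5.1 shows that $\hat\Phi_{t_\sigma}-\psi_{t_\sigma}\to0$ in $C^2(\mathbb T)$ in probability. This proves the first assertion.

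Now let $\varepsilon\le10^{-4}$, and choose
$$R_{t_1}=\varepsilon^{-1/2}/100,\qquad \beta=401.$$
Then $\beta r\ge2x_*$ and $2r\le\varepsilon^{-1/2}/100$. On $[0,t_1]$, let $\phi^\sigma$ be the solution given by Proposition 4.1 and Lemma 4.2(b). Continue it by Lemma 3.3. Once (7.1) is verified, the argument above applies with $A=401^{16}/100$.

For $t\le t_1$ we have $h=h(t)>2$. Put
$$q=|\psi_t'|^{-2},\qquad q^*=|E_t'|^{-2},\qquad j=\frac{\sigma^{-1}(P_\sigma-1)q}{q},\qquad j^*=-\frac{|D|q^*}{q^*}.$$
Proposition 4.1 shows that $q-q^*$ and $1/q-1/q^*$ are $O(\sigma)$ in $\|\cdot\|_h$. Hence
$$\|j^*\|_{h-1}\le C,\qquad \|j-j^*\|_{h-1}\le C\sigma .$$

If $F$ is holomorphic near $\overline\Delta$ and $F=O(z^{-n})$ at infinity, then every $f$ satisfies
$$|\langle Ff\rangle|\le e^{-(h-1)n}\|F\|_\infty\|f\|_{h-1}.$$
On $\mathbb T$ we have $|\psi_t^{-n}|\le(2/R_t)^n$ and $|\psi_t^{-n}-E_t^{-n}|\le Cn\sigma(2/R_t)^n$. Also
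$$\Lambda_t(y^{-n})=2\langle\psi_t^{-n}j\rangle,\qquad \Lambda_t^*(y^{-n})=2\langle E_t^{-n}j^*\rangle .$$
The left side of (7.1) is therefore at most
$$Cn\Big(\frac{2e}{R_te^{h}}\Big)^n\le Cn(50\sqrt\varepsilon)^n\le C(2r)^{-n},$$
where we used Lemma 4.2(b). This verifies (7.1). ∎

Finally, we state the result for surface tension.

**Theorem 7.4.** *Let $0<\varepsilon<1$, and define $T$ by (7.8). Let $\psi^{(j)}$ be smooth evolutions of type (S) on $[0,T]$, with surface tensions $\delta_j>0$ tending to zero. If $\psi_t^{(j)}\to E_t$ uniformly on $[0,T]\times\mathbb T$, then*
$$\max_{t\le T}\|\psi_t^{(j)}\|_{H^2}\to\infty .$$
*In particular, $\psi^{(j)}_t$ cannot converge to $E_t$ in $C^2(\mathbb T)$ uniformly for $t\le T$.*

*Proof.* Otherwise a subsequence would satisfy (6.3). This contradicts Proposition 7.1 with $t_1=0$ and $\beta=4x_*/(1-\varepsilon)$. ∎

*Remark.* In both theorems the seed is exactly $E$, and $T$ does not depend on the small parameters. In Theorem 7.3, $\mathbf c$ may tend to zero arbitrarily fast relative to $\sigma$. The breakdown is therefore produced by the regularization itself, with no need for noise or a perturbation of the initial data.
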